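\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=2cm,right=2cm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\mol}{\overline{m}}
\newcommand{\mul}{\underline{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Erd\H os Conjecture for log-concave weights]{The Conjecture of Erd\H os \\ for weighted Lagrange interpolation \\ with arbitrary log-concave weights}
\author{Claude}
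\date{Autonomous unpublished manuscript}


\begin{abstract}
According to the Erd\H os Conjecture, the least possible norm of Lagrange interpolation lies between the smallest and the largest interval maximum of the Lebesgue function of any node system. Nagy, R\'ev\'esz and Szokol recently proved this for the Hermite weight.

We show that the conjecture holds for \emph{every} log-concave weight up to an additive error $0.9$, as soon as the degree $n$ exceeds an absolute constant. More precisely, uniformly in the weight and in the nodes, the largest interval maximum is at least $\frac2\pi(\log n+\gamma+\log\frac4\pi)-o(1)$, and the smallest one is at most $\frac2\pi(\log n+\gamma+\log\frac{16}\pi)+o(1)$. The first bound is best possible. In particular, the optimal Lebesgue constant of every log-concave weight is $\frac2\pi\log n+O(1)$.

The additive error cannot be replaced by $o(1)$: for the Freud weights $e^{-|t|^\alpha}$ with large $\alpha$, the conjecture fails by a fixed amount in all large degrees.
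\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how much of the Erd\H os Conjecture on Lagrange interpolation is true for log-concave weights. Let $\II\subset\RR$ be an open interval, bounded or not. By a \emph{log-concave weight} we mean $w=e^{-Q}$, where $Q:\II\to\RR$ is convex and tends to $\infty$ at the infinite ends of $\II$. At finite ends we extend $w$ by continuity. No smoothness, symmetry or regular growth is assumed.

Let $n\ge2$ and $S:=\{\xx=(x_0,\ldots,x_n)\in\II^{n+1}: x_0<\dots<x_n\}$. The weighted fundamental functions and the weighted Lebesgue function of $\xx\in S$ are
\[
h_l(t):=\frac{w(t)}{w(x_l)}\prod_{j\ne l}\frac{t-x_j}{x_l-x_j},\qquad L(t):=\sum_{l=0}^n|h_l(t)| .
\]
The nodes cut the closure of $\II$ into the intervals $I_i:=[x_{i-1},x_i]$ $(1\le i\le n)$ and the two outer intervals $I_0$, $I_{n+1}$. We put
\[
m_i(\xx):=\max_{I_i}L,\qquad \mul(\xx):=\min_{0\le i\le n+1}m_i(\xx),\qquad \mol(\xx):=\max_{0\le i\le n+1}m_i(\xx).
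\]
The norm of the interpolation operator is $\mol(\xx)$, and $\lambda_n(w):=\inf_S\mol$ is the optimal Lebesgue constant. The Bernstein Conjecture \cite{Bernstein} says that the optimal node systems are those which \emph{equioscillate}, i.e., satisfy $\mul(\xx)=\mol(\xx)$. The Erd\H os Conjecture \cite{E47,E58} adds the sandwich property
\begin{equation}\label{sandwich}
\mul(\xx)\le\lambda_n(w)\le\mol(\xx)\qquad(\xx\in S),
\end{equation}
with strict inequalities unless $\xx$ is optimal. Its content is the left hand side, which turns every node system into a lower bound for the optimum.

For $w\equiv1$ on a compact interval the two conjectures were settled by Kilgore \cite{Kilgore} and by de Boor and Pinkus \cite{BP}. Their proofs rest on the nonsingularity of the square submatrices of $[\partial m_i/\partial x_j]$, see also Shi \cite{Shi}. Szokol \cite{Szokol} showed that this nonsingularity is lost on unbounded intervals. Nevertheless, the conjectures were proved for $e^{-t}$ on the halfline by R\'ev\'esz and Szokol \cite{RS}, and for $e^{-t^2}$ on $\RR$ by Nagy, R\'ev\'esz and Szokol \cite{NRS}. These two papers develop their analytic tools for smooth log-concave weights, but the final arguments use algebraic properties of the particular weight.

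The size of $\lambda_n(w)$ has a separate history. Write
\[
\ell_n:=\frac2\pi\Bigl(\log n+\gamma+\log\frac4\pi\Bigr),
\]
where $\gamma$ is Euler's constant. In the unweighted case Erd\H os \cite{E61} proved the lower bound $\frac2\pi\log n-O(1)$, which Tao \cite{Tao} recently extended to subintervals, and V\'ertesi \cite{V90} proved $\lambda_n(1)=\ell_n+o(1)$. For regular weights of Freud and Erd\H os type, nodes with Lebesgue constant $O(\log n)$ were constructed by Szabados \cite{Szabados} and Damelin \cite{Damelin}, and lower bounds of order $\log n$ are due to V\'ertesi, see \cite{V99}. To our knowledge the constant factor was not known even for the Hermite weight.

Our main result (Theorems \ref{th:upper} and \ref{th:lower}) is that there is a sequence $\eta_n\to0$, \emph{independent of the interval, the weight and the nodes}, such that
\begin{equation}\label{main}
\mol(\xx)\ge\ell_n-\eta_n\qquad\text{and}\qquad\mul(\xx)\le\ell_n+\frac4\pi\log2+\eta_n .
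\end{equation}
The first inequality is sharp for $w\equiv1$. It says that, asymptotically, no log-concave weight admits better interpolation than the constant weight. Since $\frac4\pi\log2=0.882\ldots$, for $n$ beyond an absolute constant we get
\[
\mul(\xx)-0.9\le\lambda_n(w)\le\mol(\xx)\qquad(\xx\in S),
\]
and every equioscillating system is optimal up to $0.9$ (Corollary \ref{c:sandwich}). Some additive constant is unavoidable. Indeed, Theorem \ref{th:false} shows that for $w=e^{-|t|^\alpha}$ with large $\alpha$ the inequality \eqref{sandwich} is violated by a fixed amount in all large degrees. We do not claim that $\frac4\pi\log 2$ is best possible, and we do not decide \eqref{sandwich} itself for a given weight such as $e^{-t^4}$.

The proofs do not differentiate with respect to the nodes. For the upper estimate we view the Lebesgue function as the entrywise absolute value of a Cauchy matrix applied to a positive vector. Convexity of $Q$ means that the rows of this matrix form obtuse angles. We combine this with the Fourier expansion of the sign matrix, a device used by Mathias \cite{Mathias} to compute its Schur multiplier norm. For the lower estimate we take geometric means over blocks of nodes. This leads to an eigenvalue inequality for the equilibrium measure, for which we find an explicit subsolution. Residue calculus for the node polynomial, which appears in both parts, also plays a central role in \cite{Tao}.

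Section \ref{sec:notation} fixes the notation and constructs equioscillating systems. Sections \ref{sec:hilbert} and \ref{sec:upper} contain the upper estimate, Sections \ref{sec:equilibrium} and \ref{sec:lower} the lower one. In Section \ref{sec:erdos} we return to the Erd\H os Conjecture.

\section{Notation and equioscillating node systems}\label{sec:notation}

The letters $c,C$ denote positive constants, which are absolute unless stated otherwise, and $\ii$ is the imaginary unit. For $\xx\in S$ let
\[
\omega(t):=\prod_{l=0}^n(t-x_l),\qquad W:=w\omega,\qquad R:=\frac{\omega'}{\omega},\qquad a_l:=\frac1{|W'(x_l)|},\qquad \ba:=(a_l)_{l=0}^n .
\]
Then
\begin{equation}\label{hl}
|h_l(t)|=\frac{a_l|W(t)|}{|t-x_l|}.
\end{equation}
Since $\log|W|$ is strictly concave on $I_i$, it has a unique maximum point $\xi_i$ there. For $i=0$ or $n+1$ this may be a finite end of $\II$. We put
\[
u_i:=\frac1{|W(\xi_i)|},\qquad E_i:=R(\xi_i),\qquad d_i:=\Bigl(\sum_l\frac1{(\xi_i-x_l)^2}\Bigr)^{-1/2},\qquad\ff_i:=d_iu_i .
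\]
Note that $d_i\le|\xi_i-x_l|$ for all $l$. By the maximality of $\xi_i$, the number $E_i$ is a subgradient of $Q$ at $\xi_i$. Thus
\begin{equation}\label{subgradient}
Q(t)\ge Q(\xi_i)+E_i(t-\xi_i)\quad(t\in\II),\qquad E_0\le E_1\le\dots\le E_{n+1}.
\end{equation}

The next lemma adapts the properness argument of \cite{BP,NRS}.

\begin{lemma}\label{l:exist}
For every log-concave weight there is an equioscillating node system.
\end{lemma}

\begin{proof}
Fix a probability measure on $\II$ with positive continuous density, and let $s_i(\xx)$ be the measure of $I_i$. We claim that outside a compact subset of $S$ there are always indices $i,k$ with $s_i<s_k$ and $m_i<m_k$.

Take a sequence of systems leaving every compact set, along which each node converges in $[-\infty,\infty]$. Fix $t\in\II$ different from these limits. We may assume that $t\in I_k$ with a fixed $k$, and then $s_k$ stays away from $0$. For all $l$ and $z$ we have
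\[
\Bigl|\frac{h_l(z)}{h_l(t)}\Bigr|=\frac{w(z)}{w(t)}\prod_{j\ne l}\Bigl|\frac{z-x_j}{t-x_j}\Bigr|,\qquad \Bigl|\frac{z-x_j}{t-x_j}\Bigr|\le1+\frac{|z-t|}{|t-x_j|}.
\]
If two consecutive nodes have the same finite limit, or an extreme node tends to an end of $\II$ at which $w\to0$, this ratio tends to $0$ uniformly on the corresponding interval $I_i$. Then $s_i\to0$ and $m_i/m_k\to0$.

Otherwise the limits are distinct, $w$ is positive at them, and one of them, say that of $x_n$, is a finite end of $\II$. Then $s_{n+1}\to0$ and $m_{n+1}\to1$, while $s_1$ has a positive limit and $m_1$ has a limit greater than $1$. Indeed, on $I_1$ the function $L/w$ is a polynomial of degree at most $n$ with $n-1$ sign changes on $\RR$, so $L$ is strictly log-concave there. The claim follows.

Consequently, the zeros of the linear homotopy between $(m_i-m_{i-1})_{i=1}^{n+1}$ and $(s_i-s_{i-1})_{i=1}^{n+1}$ stay in a compact subset of $S$. The second map is a diffeomorphism onto an open simplex containing $\mathbf 0$. So the first has Brouwer degree $\pm1$, and it has a zero.
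\end{proof}

\section{A Hilbert-type inequality for the interval maxima}\label{sec:hilbert}

Consider the Cauchy matrix
\[
O_{il}:=\frac{d_i}{\xi_i-x_l}\qquad(0\le i\le n+1,\ 0\le l\le n).
\]
Its rows are unit vectors, and by \eqref{subgradient}
\begin{equation}\label{obtuse}
(OO^T)_{ik}=d_id_k\,\frac{E_i-E_k}{\xi_k-\xi_i}\le0\qquad(i\ne k).
\end{equation}
So $B:=I-OO^T$ is symmetric, has nonnegative entries, and its largest eigenvalue is at most $1$. By the Perron--Frobenius theorem $\|B\|\le1$, whence $\|O\|^2\le2$. Here and below the norms are Euclidean. We define
\[
\kappa_p:=\frac1{2p}\sum_{\nu=1}^{2p}\frac1{\sin\frac{(2\nu-1)\pi}{4p}}=\frac2\pi\Bigl(\log p+\gamma+\log\frac{16}\pi\Bigr)+o(1).
\]
The asymptotic formula follows by comparing $1/\sin x$ with $1/x$ on $(0,\pi/2)$.

\begin{lemma}\label{l:schur}
Any $p$ rows of the matrix $[\,|O_{il}|\,]$ form a matrix of norm at most $\kappa_p$.
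\end{lemma}

\begin{proof}
Renumber the chosen rows as $0,\ldots,p-1$, and let $c_l$ be the number of the corresponding points $\xi_i$ to the left of $x_l$. Then $\sign O_{il}=\sign(i-c_l+\frac12)$. Put
\[
\theta_\nu:=\frac{(2\nu-1)\pi}{2p},\qquad\mu_\nu:=\frac1{2p\sin(\theta_\nu/2)}\qquad(1\le\nu\le2p).
\]
For a half-integer $j>0$ we have $\sin j\theta/\sin(\theta/2)=\sum_{|r|<j}e^{\ii r\theta}$. Hence $\sum_\nu\mu_\nu\sin j\theta_\nu=\sign j$ for all half-integers $|j|<2p$. Further, $k(r):=\sum_\nu\mu_\nu\cos r\theta_\nu$ satisfies $k(0)=\kappa_p$, $k(p)=0$ and
\[
k(r)-k(r+1)=\frac1{p\sin\frac{(2r+1)\pi}{4p}}>0\qquad(0\le r<p).
\]
So $k(r)\ge0$ for $|r|\le p$.

Let $f,g$ be vectors with nonnegative entries, and let $f^\nu:=(f_ie^{\ii i\theta_\nu})_i$. Inserting the expansion of the sign and using the Cauchy--Schwarz inequality, we get
\[
\sum_{i,l}f_i|O_{il}|g_l\le\|g\|\sum_\nu\mu_\nu\|O^Tf^\nu\|\le\|g\|\Bigl(\kappa_p\sum_{i,i'}f_if_{i'}\,k(i-i')\,(OO^T)_{ii'}\Bigr)^{1/2}.
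\]
By \eqref{obtuse} the off-diagonal terms are nonpositive. So the right hand side is at most $\kappa_p\|f\|\|g\|$.
\end{proof}

The Lebesgue function need not attain its maximum at $\xi_i$. To measure the difference, put
\[
L_i:=L(\xi_i)=\frac1{\ff_i}\sum_l|O_{il}|a_l,\qquad L_i':=\frac1{\ff_i}\sum_lO_{il}^2a_l\le L_i .
\]

\begin{lemma}\label{l:xi}
There is an absolute constant $C_1$ such that $m_i^2\le\widehat m_i^2:=L_i^2+C_1L_i'^2$ for all $i$.
\end{lemma}

\begin{proof}
Normalize $\xi_i=0$, $d_i=1$, and put $X_l:=-1/x_l$, so that $\sum X_l^2=1$. For $t$ in the interior of $I_i$ we have $1+tX_l>0$, and \eqref{subgradient} gives
\[
\Bigl|\frac{h_l(t)}{h_l(0)}\Bigr|\le\frac{\Pi}{1+tX_l}\le\Pi+|X_l|\frac{|t|\,\Pi}{1+tX_l},\qquad\Pi:=\prod_j(1+tX_j)e^{-tX_j}.
\]
The function $(y-\log(1+y))/y^2$ decreases on $(-1,\infty)$. Therefore
\[
\prod_j(1+y_j)e^{-y_j}\le(1+Y)e^{-Y}\qquad\text{if } y_j>-1 \text{ and } \sum y_j^2=Y^2 .
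\]
With $r:=\min(|t|,1)$ this gives $\Pi\le1-cr^2$.

We also have $|t|\Pi/(1+tX_l)\le Cr$. This is clear for $|t|\le2$, because $e^{-tX_l}\le e$. If $|t|>2$ and $X_l^2\le3/4$, apply the product estimate to the factors with $j\ne l$. If $|t|>2$ and $X_l^2>3/4$, then $tX_l>0$, and we apply it to $\Pi$.

Summing over $l$ we find $L(t)\le(1-cr^2)L_i+CrL_i'\le L_i+CL_i'^2/L_i$. It remains to square this and use $L_i'\le L_i$.
\end{proof}

By Jensen's inequality $(\ff_iL_i')^2\le\sum_lO_{il}^2a_l^2$, and $\sum_iO_{il}^2\le\|O\|^2\le2$. Together with Lemma \ref{l:schur} this yields, for every nonempty index set $\mathcal B$,
\begin{equation}\label{hilbert}
\sum_{i\in\mathcal B}\widehat m_i^2\ff_i^2\le\bigl(\kappa_{|\mathcal B|}^2+2C_1\bigr)\|\ba\|^2 .
\end{equation}

\section{The smallest interval maximum}\label{sec:upper}

In view of \eqref{hilbert} we must compare $\|\ba\|^2$ with $\sum\ff_i^2$. We make two reductions.

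First, multiplying $w$ by $e^{-\epsilon t^2}$ and letting $\epsilon\to0$, we may assume that $Q$ is strictly convex. Then the slope $b_l$ of the chord of $Q$ over $[\xi_l,\xi_{l+1}]$ satisfies $E_l<b_l<E_{l+1}$.

Second, we replace $Q$ on each $[\xi_l,\xi_{l+1}]$ by this chord, keeping the points $\xi_i$. This leaves $u_i,E_i,d_i,O$ unchanged and can only increase the $a_l$, hence also the $\widehat m_i$. So $m_i\le\widehat m_i$ remains true for the original $m_i$, and \eqref{hilbert} remains true as well.

From now on in this section, $w$, $W$, $a_l$, $L_i$ and $\widehat m_i$ refer to the polygonal $Q$. Put
\[
J_i:=b_i-b_{i-1},\qquad\ve_i:=\min(1,d_iJ_i)\quad(1\le i\le n),\qquad\ve_0:=\ve_{n+1}:=1 .
\]

\begin{lemma}\label{l:residue}
We have $\|\ba\|^2\le\sum_{i=0}^{n+1}(1+C\sqrt{\ve_i})\ff_i^2$.
\end{lemma}

\begin{proof}
On $[\xi_l,\xi_{l+1}]$ the function $W$ coincides with an entire function $W_l(z)=\mathrm{const}\cdot\omega(z)e^{-b_lz}$. The zeros of $W_l'/W_l=R-b_l$ are real. None of them lies in $[\xi_l,\xi_{l+1}]$, because $R$ decreases between the nodes and $E_l<b_l<E_{l+1}$. So the residue theorem gives
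\begin{equation}\label{strip}
a_l^2=T_l(\xi_{l+1})-T_l(\xi_l),\qquad T_l(\xi):=\frac1{2\pi}\int_\RR\frac{dy}{(W_lW_l')(\xi+\ii y)} .
\end{equation}

We evaluate $T_l$ at a real point $\xi$, not a node, where $R(\xi)\ne b_l$. Define $d$ and $\ff=d/|W_l(\xi)|$ as before, and rescale so that $d=1$. Put $X_j:=1/(\xi-x_j)$, $J:=|R(\xi)-b_l|$ and
\[
P(y):=\prod_j(1+\ii yX_j)e^{-\ii yX_j},\qquad D(y):=R(\xi+\ii y)-R(\xi)=-\sum_j\frac{\ii yX_j^2+y^2X_j^3}{1+y^2X_j^2}.
\]
With $\pm$ denoting the sign of $R(\xi)-b_l$, we have
\[
\pm T_l(\xi)=\frac{\ff^2}{2\pi}\int_\RR\frac{e^{\mp2\ii Jy}\,dy}{P(y)^2\,(J\pm D(y))}.
\]

Suppose that $J\le1/4$. We have $|P|^2\ge1+y^2$ and $|\Im D|\ge|y|/(1+y^2)$. For $|y|\le1$ also $P^2=1+O(y^2)$ and $D=-\ii y+O(y^2)$, so the integrand is $(J\mp\ii y)^{-1}+O(1)$ there. For $|y|\ge1$ we claim that
\[
|P^2(J\pm D)|\ge y^2/10 .
\]
Let $\eta:=1-\max X_j^2$. Then $|P|^2|\Im D|\ge|y|^3\sum_{j\ne k}X_j^2X_k^2\ge|y|^3\eta$, which suffices if $\eta|y|\ge1/10$. Otherwise the largest term of $\Re D$ has modulus at least $0.44$, and the others add up to at most $\eta|y|/2<0.05$. So $|J\pm D|\ge0.14$, and the claim follows again.

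Now the range $|y|\le\sqrt J$ contributes $\pi+O(\sqrt J)$ to the integral. Outside this range, replacing $J$ by $0$ changes the integrand by $O(J/y^2)$ for $|y|\le1$, and by $O(\min(1,J|y|)/y^2)$ for $|y|\ge1$. Therefore
\begin{equation}\label{half}
\pm T_l(\xi)=\ff^2\Bigl(\frac12\pm\tau(\xi)+O(\sqrt{dJ})\Bigr)\qquad(dJ\le1/4).
\end{equation}
Here $\tau(\xi):=\frac1{2\pi}\,\mathrm{p.v.}\int dy/(P^2D)$ is real, bounded by an absolute constant, and independent of $b_l$.

For arbitrary $J$ we claim that $|T_l(\xi)|\le C\ff^2$. Move $\xi$ towards the zero $\xi'$ of $R-b_l$ in the same component of $\RR\setminus\{x_0,\dots,x_n\}$. This does not change $T_l$. If there is no such zero, the component is unbounded and $|W_l|\to\infty$ in it, and moving $\xi$ to infinity shows that $T_l(\xi)=0$. Otherwise \eqref{half} gives $|T_l(\xi)|\le C\ff'^2$, where $\ff'$ belongs to $\xi'$. At distance $\rho$ from $\xi$ we have $-R'\ge(d+\rho)^{-2}$. So, with $r:=|\xi'-\xi|$,
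\[
d'\le d+r,\qquad\log\Bigl|\frac{W_l(\xi')}{W_l(\xi)}\Bigr|\ge\int_0^r\frac{\rho\,d\rho}{(d+\rho)^2}\ge\log\frac{d+r}d-1 .
\]
Hence $\ff'\le e\ff$, as needed.

Finally we sum \eqref{strip} over $l$. A point $\xi_i$ with $\ve_i\le1/4$ occurs once with each sign in \eqref{half}, so $\tau(\xi_i)$ cancels. The other points contribute at most $C\ff_i^2$.
\end{proof}

Next we show that a large $\ve_i$ and a moderate $L_i$ can rarely occur together.

\begin{lemma}\label{l:count}
For large $n$, at most $C\log^7n$ indices $i$ satisfy both $L_i\le n$ and $\ve_i>\ve:=\log^{-4}n$.
\end{lemma}

\begin{proof}
Call such an index \emph{bad} if $2\le i\le n-1$. By \eqref{hl}, a bad index satisfies
\begin{equation}\label{moderate}
a_l\le nu_i|x_l-\xi_i|\qquad(0\le l\le n).
\end{equation}
Let $\rho(t):=\min(t-x_0,x_n-t)$. Divide $(x_0,x_n)$ into Whitney intervals, on each of which $\rho$ varies by a factor of at most $3/2$, with two intervals for each range of $\rho$.

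\emph{Step 1. Each Whitney interval contains $O(\log^5n)$ points $\xi_i$ with bad $i$.} Take the one with the largest $d_i$. Put the origin at $\xi_i$, and write $d=d_i$ and $\rho=\rho(\xi_i)\ge d$. We first show that
\begin{equation}\label{Wlower}
u_i|W(t)|\ge\frac1{2n}\min\Bigl(1,\frac{\dist(t,\xx)}{|t|}\Bigr)\qquad(x_0\le t\le x_n).
\end{equation}
On an interval $I_k$ with $k\ne i$ this follows from \eqref{moderate}, the log-concavity of $|W(t)|/((t-x_{k-1})(x_k-t))$, and the concavity of $\log|t|$. On $[0,x_i]$ use the log-concavity of $|W(t)|/(x_i-t)$ instead, and argue symmetrically on $[x_{i-1},0]$.

For $0<t<\rho$ we have
\[
\log\bigl(u_i^2|W(t)W(-t)|\bigr)=\sum_l\log\Bigl|1-\frac{t^2}{x_l^2}\Bigr|-\sum_kJ_k\,(t-|\xi_k|)_+ .
\]
Integrate this against $dt/t^2$ over $[d/2,\rho]$. As there are only $n+1$ nodes, \eqref{Wlower} shows that the left hand side gives at least $-C(\log n)/d$. Further, $\int_0^\rho\log|1-t^2/x_l^2|\,t^{-2}dt\le0$, because the integrand changes sign only once and the integral over $(0,\infty)$ is $0$. So the first sum gives at most $\sum_ld/x_l^2=1/d$. Hence
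\[
\sum_{|\xi_k|\le\rho/2}J_k\le\frac{C\log n}d .
\]
Every bad $k$ in our Whitney interval occurs in this sum and has $J_k>\ve/d$. This proves Step 1.

\emph{Step 2. Only $O(\log^2n)$ Whitney intervals contain such points.} For a bad $i$ we have $b_i>\ve/(2d_i)$ or $b_{i-1}<-\ve/(2d_i)$. By symmetry it suffices to treat the indices of the first kind. Put $t:=x_n-\xi_i$ and $\delta_j:=x_n-x_j$. For $l=n$, \eqref{moderate} gives
\begin{equation}\label{end}
\sum_{j<n}\log\frac{\delta_j}{|\delta_j-t|}\ge Q(x_n)-Q(\xi_i)-\log n\ge\frac{\ve t}{2d_i}-\log n .
\end{equation}
Each term on the left is at most $\log(1+t/d_i)$, so $t\le n^2d_i$ for large $n$.

The function $T(s):=\sum_{j<n}\min(1,s/\delta_j)$ is nondecreasing, and $1\le T(t)\le n$. In \eqref{end} the terms with $\delta_j>t/2$ add up to at most $CT(t)\log n$. It follows that
\[
\sum_{\delta_j\le t/2}\log\frac t{2\delta_j}\le C_0T(t)\log n .
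\]
Thus, with $t':=t/(8n^{4C_0})$, at most $T(t)/4$ of the $\delta_j$ are below $4t'$. The other $\delta_j$ contribute at most $T(t)/4$ to $T(t')$. Hence $T(t')\le T(t)/2$.

So among the values $t$ coming from bad indices of the first kind, at most $1+\log_2n$ can be separated from each other by factors $8n^{4C_0}$. This bounds the number of Whitney intervals in the right half of $(x_0,x_n)$. In the left half we have $\rho(\xi_i)\ge d_i\ge(x_n-x_0)/(2n^2)$, which leaves only $O(\log n)$ intervals.
\end{proof}

\begin{theorem}\label{th:upper}
Uniformly for all log-concave weights and all $\xx\in S$,
\[
\mul(\xx)\le\kappa_{n+2}+O\Bigl(\frac{(\log\log n)^2}{\log n}\Bigr)=\ell_n+\frac4\pi\log2+o(1)\qquad(n\to\infty).
\]
Moreover, $\mul(\xx)\le C\log n$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Write $\mul=\mul(\xx)$ and $\kappa=\kappa_{n+2}$. By Lemma \ref{l:residue} we have $\|\ba\|^2\le C\sum\ff_i^2$, so \eqref{hilbert} gives the last assertion. For large $n$, let $\mathcal B$ be the set of indices counted in Lemma \ref{l:count}. Then
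\[
\|\ba\|^2\le\Bigl(1+\frac C{\log^2n}\Bigr)\sum_i\ff_i^2+C\sum_{i\in\mathcal B}\ff_i^2+C\sum_{L_i>n}\ff_i^2 .
\]
We estimate each sum by \eqref{hilbert}, using $\widehat m_i\ge\mul$ in the first two and $\widehat m_i>n$ in the third. Since $\kappa_{|\mathcal B|}=O(\log\log n)$, we obtain $\mul^2\le\kappa^2+C(\log\log n)^2$.
\end{proof}

\section{The equilibrium measure of a log-concave weight}\label{sec:equilibrium}

Let $V$ be a convex $C^2$ function on a compact interval. We use the following standard facts \cite[Theorems I.1.3 and IV.1.10]{ST}. There is a unique probability measure $\sigma$ of finite energy on this interval for which $U(z):=\int\log|z-s|\,d\sigma(s)$ satisfies, after adding a constant to $V$, the inequality $U\le V$ on the interval and $U=V$ on the support of $\sigma$, both quasi-everywhere. The support is an interval. We normalize it to be $[-1,1]$, and put
\[
G(z):=\int\frac{d\sigma(s)}{z-s},\qquad H(t):=\pi\sqrt{1-t^2}\,\sigma'(t).
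\]
Thus $H\equiv1$ for the arcsine measure.

For $|\tau|<1$ let $g_\tau$ be the tent function which vanishes at $\pm1$ and equals $2$ at $\tau$. Define
\[
H_\tau(t):=g_\tau(t)\,\frac{\artanh r}r,\qquad r^2:=\frac{(1-t)(1+\tau)}{(1+t)(1-\tau)}\quad(t>\tau),
\]
with $r^2$ replaced by its reciprocal for $t<\tau$. Further, let $g_{\pm1}(t):=H_{\pm1}(t):=1\pm t$.

\begin{lemma}\label{l:mixture}
There is a probability measure $\nu$ on $[-1,1]$ such that
\begin{equation}\label{mixture}
H=\int H_\tau\,d\nu(\tau),\qquad G'(z)=-\frac1{\sqrt{z^2-1}}\int\frac{d\nu(\tau)}{z-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_\tau$ have density $H_\tau(t)/(\pi\sqrt{1-t^2})$. For $t=\cos\phi$ and $\tau=\cos\psi$ this density is
\[
\frac1{\pi\sin\psi}\log\Bigl|\frac{\sin\frac{\phi+\psi}2}{\sin\frac{\phi-\psi}2}\Bigr|=\frac2{\pi\sin\psi}\sum_{j\ge1}\frac{\sin j\phi\,\sin j\psi}j .
\]
So $\sigma_\tau$ is a probability measure, whose Cauchy transform is $\frac2{\sin\psi}\sum_j\zeta^j\frac{\sin j\psi}j$ with $\zeta=z-\sqrt{z^2-1}$. The derivative of this transform is $-1/((z-\tau)\sqrt{z^2-1})$, and this formula extends to $\tau=\pm1$. On $(-1,1)$ the potential of $\sigma_\tau$ has second derivative $\pi\delta_\tau/\sin\psi$, and that of $\sigma_{\pm1}$ is linear with slope $\mp1$.

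Hence the potential of $\widetilde\sigma:=\frac1\pi\int\sigma_\tau\sqrt{1-\tau^2}\,V''(\tau)\,d\tau$ differs from $V$ by a linear function on $[-1,1]$. Choose real $c_\pm$ so that $\widetilde\sigma+c_+\sigma_1+c_-\sigma_{-1}$ has mass $1$ and potential $V+\mathrm{const}$ there. Its difference from $\sigma$ has mass $0$ and energy $0$, so it equals $\sigma$. Since $\widetilde\sigma$ has bounded density and $\sigma\ge0$, we have $c_\pm\ge0$.
\end{proof}

In particular $|G(t+\ii y)|\le C|y|^{-1/2}$. So $U$ is H\"older continuous, $|U|\le C$ on $[-1,1]$, and the above relations between $U$ and $V$ hold everywhere.

Let $K\subset(-1,1)$ be a compact interval. With constants depending only on $K$, \eqref{mixture} and Minkowski's inequality give
\begin{equation}\label{regular}
\sigma'\ge c\ \text{ on }K,\qquad\sigma(I)\le C|I|\log\frac4{|I|}\quad(I\subset K),\qquad\|G(\cdot+h)-G(\cdot+\ii0)\|_{L^2(K)}\le C|h|^{1/2}.
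\end{equation}
Here $I$ is an interval, and $h$ is small with $\Im h\ge0$. Also $G(t+\ii0)=V'(t)-\ii\pi\sigma'(t)$, and $V'$ is bounded on $K$ by convexity.

We shall need the operator
\[
\KK f(t):=\frac12\int_{-1}^1\frac{f(s)-f(t)}{|s-t|}\,ds ,
\]
whose eigenfunctions are the Legendre polynomials \cite{Tuck}. We only use that $\KK1=0$, $\KK t=-t$ and $\KK t^2=(1-3t^2)/2$. The next inequality is the reason why the constant weight is extremal.

\begin{lemma}\label{l:subsolution}
The concave function $g:=\int g_\tau\,d\nu(\tau)$ satisfies $0\le g\le2$, $\int_{-1}^1g=2$ and
\[
\KK g+g\log H\ge0\qquad\text{a.e. on }(-1,1).
\]
\end{lemma}

\begin{proof}
We have $g\log g\ge g-1$, and $g\log(H/g)$ is jointly concave in $(g,H)$. So it suffices to prove
\begin{equation}\label{tent}
\KK g_\tau+g_\tau-1+g_\tau\log(H_\tau/g_\tau)\ge0 .
\end{equation}
For $\tau=\pm1$ there is equality. Otherwise, by symmetry, let $t>\tau$, and put $q:=(1+\tau)/(1+t)\in(0,1)$. Direct integration gives
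\[
\KK g_\tau+g_\tau=\frac{2(t-\tau)}{1-\tau^2}\log\frac{1+t}{t-\tau}=-\frac{1-r^2}q\log(1-q),\qquad g_\tau=\frac{2r^2}q .
\]
Hence $q$ times the left hand side of \eqref{tent} equals
\[
-(1-r^2)\log(1-q)-q+2r^2\log\frac{\artanh r}r .
\]
As a function of $q$, this is minimal at $q=r^2$. There the first two terms add up to $-\sum_{j\ge1}r^{2j+2}/(j(j+1))$. On the other hand, by Jensen's inequality,
\[
2r^2\log\frac{\artanh r}r=2r^2\log\int_0^1\frac{ds}{1-r^2s^2}\ge-2r^2\int_0^1\log(1-r^2s^2)\,ds=\sum_{j\ge1}\frac{r^{2j+2}}{j(j+\frac12)} .
\]
A termwise comparison proves \eqref{tent}.
\end{proof}

\section{The largest interval maximum}\label{sec:lower}

In this section $\Lambda:=\max_{1\le i\le n}m_i(\xx)$, so only the restriction of $Q$ to $[x_0,x_n]$ matters. By uniform approximation we may assume that it is $C^2$. We may also assume that $\Lambda\le\log n$ and that $n$ is large.

We apply Section \ref{sec:equilibrium} to $V=Q/n$ on $[x_0,x_n]$, with the normalizations made there. We fix a compact interval $K\subset(-1,1)$, and the constants may depend on $K$. The first lemma follows Blatt's method \cite{Blatt} for discrepancy estimates.

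\begin{lemma}\label{l:distribution}
All nodes lie in $[-2,2]$, and the following hold.
\begin{enumerate}
\item[a)] $|R(t+\ii y)-(n+1)G(t+\ii y)|\le C(\log n)/y$ for $y\ge2n^{-2}$.
\item[b)] $\#\{l:x_l>t\}=n\sigma((t,\infty))+O(\log^2n)$ for $t\in K$.
\item[c)] For $x_l,\xi_i\in K$, the numbers $a_l$, $u_i$ and $|\xi_i-x_l|$ lie between $n^{-C}$ and $n^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle, $1=h_l(x_l)\le\Lambda e^{-n(V-U)(x_l)}$. For $|t|>1$ we have $(V-U)''\ge(|t|+1)^{-2}$, so $V-U\ge c$ for $|t|\ge2$. This proves the first assertion.

Let $A:=\sum a_l$ and $\Delta:=\log|A\omega|-(n+1)U$. By \eqref{hl} we have $A|W|\le4\Lambda$ on $[x_0,x_n]$. As $\Delta$ is subharmonic outside $[-1,1]$, including at $\infty$, it follows that $\Delta\le C\log n$ everywhere.

Let $p$ be monic of degree $n$, with one zero in each of $n$ consecutive intervals of $\sigma$-measure $1/n$. Integration by parts gives $|\log|p|-nU|\le C\log n$ for $\Im z\ge n^{-2}$. Since $|p(t)|\le|p(t+\ii n^{-2})|$, we get $|wp|\le n^C$ at the nodes. Lagrange's formula now yields
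\[
\Bigl|\frac{p(z)}{\omega(z)}\Bigr|\le\frac{n^CA}{1+|z|}\qquad(\Im z\ge n^{-2}).
\]
Hence $|\Delta|\le C\log n$ for $\Im z\ge n^{-2}$. The gradient estimate for harmonic functions gives a), and $z\to\infty$ gives $|\log A|\le C\log n$.

The left hand side of a) is also $O(n/y^2)$. Integrating in $y$, we find
\[
\sum_l\arg(z-x_l)-(n+1)\int\arg(z-s)\,d\sigma(s)=O(\log^2n)\qquad(z=t+2\ii n^{-2}).
\]
Here $\frac1\pi\arg(z-s)\in[0,1]$, and it differs from the indicator of $s>t$ by $O(1/n)$ when $|s-t|\ge1/n$. Applying this at $t\pm1/n$ and using \eqref{regular}, we obtain b).

Near $K$ we have $|Q'|\le Cn$. So Markov's inequality on intervals of length $1/n$ gives $|(wP)'|\le Cn^3\max_{[-1,1]}|wP|$ there, for all $P$ of degree at most $n+1$. Hence $|W'|\le n^C$ near $K$, and $h_l\ge1/2$ within distance $n^{-4}$ of $x_l$. Together with $a_l\le A$, $A|W|\le4\Lambda$ and \eqref{hl}, this proves c).
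\end{proof}

The next formula is a local form of the identity $\prod|\omega'(x_l)|=(n+1)^{n+1}\prod_{\omega'(\xi)=0}|\omega(\xi)|$.

\begin{lemma}\label{l:resultant}
If $j<k$ and $\xi_j,\xi_k\in K$, then
\[
\sum_{l=j}^{k-1}\log\frac{u_l}{a_l}=n\int_{\xi_j}^{\xi_k}\sigma'\log(\pi n\sigma')\,dt+O(n^{3/4}\log n).
\]
\end{lemma}

\begin{proof}
Put $Z(t+\ii y):=\ii\bigl(R(t+\ii y)-Q'(t)\bigr)$, so that $\Re Z>0$ for $y>0$. We apply Green's formula to $Z\log Z\,dz$ on the rectangle $[\xi_j,\xi_k]\times[0,n^{-1/2}]$, with half-discs of radius $\epsilon\to0$ removed at the nodes, and take real parts.

On the real axis $\Re(Z\log Z)=-\frac\pi2|W'/W|$. Its integral over $[\xi_l,\xi_{l+1}]$, with the $\epsilon$-neighborhood of $x_l$ omitted, is
\[
\frac\pi2\log\frac{u_lu_{l+1}}{a_l^2}+\pi\log\epsilon+o(1).
\]
Near $x_l$ we have $Z=\ii/(z-x_l)+O(1)$, so the half-circle contributes $-\pi\log\epsilon+o(1)$. By Lemma \ref{l:distribution} c), the lower side thus gives $\pi\sum\log(u_l/a_l)+O(\log n)$.

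On the upper side $\Re Z\ge cn$, and $Z/n=\pi\sigma'+O(n^{-1/4})$ in $L^2$, by Lemma \ref{l:distribution} a) and \eqref{regular}. So this side gives $\pi n\int\sigma'\log(\pi n\sigma')+O(n^{3/4}\log n)$.

On the vertical sides $|Z|\le n^C$, so $|Z\log Z|\le C(1+|Z|)\log n$. For $y\ge2n^{-2}$ we have $|Z|\le Cny^{-1/2}+C(\log n)/y$. The range $y<2n^{-2}$ contributes $O(\log^3n)$ to $\int|Z|\,dy$, since only $O(\log^2n)$ nodes lie within $1/n$ of $\xi_j$ or $\xi_k$. Hence the vertical sides give $O(n^{3/4}\log n)$.

The area term is at most $\iint Q''(t)\,(1+|\log|Z||)\,dt\,dy$. As $cy\le|Z|\le Cn/y$ and $\int_KQ''\le Cn$, it is $O(n^{1/2}\log n)$.
\end{proof}

\begin{theorem}\label{th:lower}
Uniformly for all log-concave weights and all $\xx\in S$,
\[
\max_{1\le i\le n}m_i(\xx)\ge\ell_n-o(1)\qquad(n\to\infty).
\]
\end{theorem}

\begin{proof}
Fix a small $\delta>0$ and take $K=[-1+\delta/2,1-\delta/2]$. Let $\chi$ be the piecewise linear function which is $1$ for $|t|\le1-2\delta$ and $0$ for $|t|\ge1-\delta$. With $g$ from Lemma \ref{l:subsolution}, the function $f:=\chi g$ has Lipschitz constant $O(1/\delta)$. All error terms below depend only on $\delta$ and $n$, and we consider only indices $i$ with $|x_i|\le1-2\delta/3$.

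\emph{Step 1. Averaging.} Let $M:=\lfloor n^{7/8}\rfloor$. Denote by $\bar x_i,\bar\xi_i$ the arithmetic means of $x_j,\xi_j$ over $i\le j<i+M$, and by $\hat a_i,\hat u_i$ the geometric means of $a_j,u_j$ over the same range. Let
\[
B_i:=[x_i,x_{i+M}],\qquad s_i:=\bar x_{i+1}-\bar x_i=|B_i|/M ,
\]
and let $\rho_i$ and $v_i$ be the mean and the variance of $\sigma'$ on $B_i$. Put $N:=\lfloor n^{1/2}\rfloor$. By Lemma \ref{l:distribution} and \eqref{regular}, we have $c\le\rho_i\le C\log n$, and each of the numbers
\begin{equation}\label{slow}
ns_i\rho_i,\qquad s_{i+j}/s_i,\qquad\hat a_{i+j}/\hat a_i\qquad(|j|\le N)
\end{equation}
is $1+O(n^{-1/3})$. Lemma \ref{l:resultant} and Jensen's inequality give
\begin{equation}\label{ratio}
\frac{s_i\hat u_i}{\hat a_i}\le\bigl(1+O(n^{-1/9})\bigr)\,\pi ns_i\,\frac{\int_{B_i}\sigma'^2}{\int_{B_i}\sigma'}\le\pi\bigl(1+Cv_i+O(n^{-1/9})\bigr).
\end{equation}
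The lengths $|B_i|$ lie between $cn^{-1/8}/\log n$ and $Cn^{-1/8}$, and a point lies in at most $M+1$ of the $B_i$. Moreover, $[\bar x_i,\bar x_{i+1}]\subset B_i$. So the $L^2$ estimate in \eqref{regular} yields
\begin{equation}\label{variance}
\sum_is_iv_i+\sum_i\int_{\bar x_i}^{\bar x_{i+1}}|\sigma'-\rho_i|^2\,dt=O(n^{-1/9}).
\end{equation}

By \eqref{hl} we have $\Lambda u_i\ge\sum_ja_{i+j}/|\xi_i-x_{i+j}|$. Take geometric means over $M$ consecutive values of $i$. The geometric mean is superadditive and does not exceed the arithmetic mean, so
\[
\Lambda\hat u_i\ge\sum_l\frac{\hat a_l}{|\bar\xi_i-\bar x_l|},\qquad\bar x_{i-1}<\bar\xi_i<\bar x_i .
\]
For $1\le j\le N$ we pair the terms $l=i-j$ and $l=i+j-1$. By \eqref{slow} their denominators add up to $(2j-1)s_i(1+O(n^{-1/3}))$. Since $\sum_{j\le N}1/(j-\frac12)=\log4N+\gamma+o(1)$, we get
\begin{equation}\label{super}
\bigl(1+O(n^{-1/3})\bigr)\Lambda\frac{\hat u_i}{\hat a_i}\ge\frac2{s_i}\bigl(\log4N+\gamma-o(1)\bigr)+\sum_{|l-i|>N}\frac{\hat a_l/\hat a_i}{|\bar x_i-\bar x_l|}.
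\end{equation}

\emph{Step 2. Testing.} Multiply \eqref{super} by $(f(\bar x_i)s_i)^2$ and sum over $i$. By \eqref{ratio} and \eqref{variance}, the left hand side becomes at most $\pi\Lambda\int f^2+o(1)$.

On the right we combine the terms $(i,l)$ and $(l,i)$ by the inequality of the means, which removes the unknown numbers $\hat a_l$. The double sum is then at least
\[
\sum_if(\bar x_i)s_i\sum_{|l-i|>N}\frac{f(\bar x_l)s_l}{|\bar x_i-\bar x_l|}.
\]
The inner sum is a Riemann sum, and at $t=\bar x_i$ it equals
\[
2\KK f(t)+f(t)\log\frac{1-t^2}{(Ns_i)^2}+o(1).
\]
Thus $\log N$ cancels. By \eqref{slow} and \eqref{variance} we may replace $\log(1/s_i)$ by $\log(n\sigma')$ in the resulting integral. Hence
\[
(\Lambda-\ell_n)\int f^2\ge\frac2\pi\int\bigl(f\KK f+f^2\log H\bigr)-o(1).
\]
Finally, by symmetrization and Lemma \ref{l:subsolution},
\[
\int\bigl(f\KK f+f^2\log H\bigr)=\int\chi^2g\,(\KK g+g\log H)-\frac14\iint g(s)g(t)\frac{(\chi(s)-\chi(t))^2}{|s-t|}\,ds\,dt\ge-C\delta\log\frac1\delta
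\]
with an absolute constant $C$. As $\int f^2\ge1$ and $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{The Erd\H os Conjecture and its limitations}\label{sec:erdos}

\begin{corollary}[Sandwich property up to a constant]\label{c:sandwich}
There is an absolute constant $n_0$ such that for all $n\ge n_0$, all log-concave weights and all $\xx\in S$,
\[
\mul(\xx)-0.9\le\lambda_n(w)\le\mol(\xx).
\]
In particular, every equioscillating system satisfies $\mol(\xx)\le\lambda_n(w)+0.9$. Moreover, uniformly in $w$,
\[
\ell_n-o(1)\le\lambda_n(w)\le\ell_n+\frac4\pi\log2+o(1).
\]
With a larger absolute constant in place of $0.9$, the first two assertions hold for all $n\ge2$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{th:upper} and \ref{th:lower}. For the upper bound on $\lambda_n(w)$, apply Theorem \ref{th:upper} to the system given by Lemma \ref{l:exist}.
\end{proof}

To show that the additive constant cannot be dropped, we compute the Lebesgue function of suitably shifted quantile nodes.

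\begin{lemma}\label{l:model}
Let $\sigma$ be a probability measure on $[-1,1]$ with density $(1-t^2)^{\pm1/2}e^{\psi(t)}$, where $\psi$ may depend on $n$ but is bounded in $C^2[-1,1]$. Define $U$ and $H$ as in Section \ref{sec:equilibrium}. Fix a polynomial $q$ and a number $0<|\ve|\le1/4$, and put
\[
M:=n+1+2\ve,\qquad f:=(1-t^2)^\ve e^{q},\qquad\Psi:=\KK f/f+\log H .
\]
Let $X:[0,M]\to[-1,1]$ be the inverse of $t\mapsto M\sigma([-1,t])$, and take the nodes $x_l:=X(y_l)$, where $y_l:=l+\frac12+\ve$. Suppose that $w=e^{-MU-q}$ on $[-1,1]$, up to a constant factor, and that $w$ is log-concave there. Let $\Psi_0$ be a constant.
\begin{enumerate}
\item[a)] If $\ve<0$ and $\Psi\le\Psi_0$, then $\max_{[-1,1]}L\le\ell_n+\frac2\pi\Psi_0+o(1)$.
\item[b)] If $\ve>0$ and $\Psi\ge\Psi_0$, then $L(X(i+\ve))\ge\ell_n+\frac2\pi\Psi_0-o(1)$ for $0\le i\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
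The constants may depend on the data, and $\asymp$ denotes equality up to bounded factors. Let $k(y):=\min(y,M-y)$, and let $p=2/3$ or $p=2$ according as the exponent of $1-t^2$ in the density is $1/2$ or $-1/2$. Then
\[
1-X^2\asymp(k/M)^p,\qquad X'\asymp k^{p-1}M^{-p},\qquad X''/X'=O(1/k),\qquad X'''/X'=O(1/k^2).
\]
Fix $t=X(y)$ with $k:=k(y)\ge|\ve|$, and put $\Gamma(y'):=X'(y')/(X(y')-t)$.

\emph{Step 1. The size of $W$.} Let $B(y):=y-\lfloor y\rfloor-\frac12$. The measure $\sum\delta_{x_l}-M\sigma+\ve(\delta_{-1}+\delta_1)$ has mass $0$, and its distribution function at $X(y')$ is $-B(y'-y_0)$. Hence
\[
\log|\omega(t)|-MU(t)+\ve\log(1-t^2)=\mathrm{p.v.}\int_0^MB(y'-y_0)\,\Gamma(y')\,dy' .
\]
We compare this with $\mathrm{p.v.}\int_\RR B(y'-y_0)\,dy'/(y'-y)=\log|2\sin\pi(y-y_0)|$.

For $|y'-y|\le k/2$ the function $\Gamma(y')-1/(y'-y)$ is $O(1/k)$, and its derivative is $O(1/k^2)$. Elsewhere $\Gamma'/\Gamma=O(1/k(y')+1/|y'-y|)$. As $B$ has mean $0$ on unit intervals, the two integrals differ by
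\[
O\Bigl(\frac1k+\int_{|y'-y|>k/2}|\Gamma(y')|\min\Bigl(1,\frac1{k(y')}+\frac1{|y'-y|}\Bigr)dy'\Bigr)=O(k^{-2/3}).
\]
Thus $|W(t)|=2|\sin\pi(y-y_0)|\,e^{O(k^{-2/3})}/f(t)$. Letting $y\to y_l$ determines $a_l$. With $\theta$ the fractional part of $y-y_0$, we obtain
\begin{equation}\label{Lmodel}
L(t)=\frac{\sin\pi\theta}\pi\,e^{O(k^{-2/3})}\sum_l\frac{f(x_l)}{f(t)}\,|\Gamma(y_l)|\,e^{O(k(y_l)^{-2/3})}.
\end{equation}

\emph{Step 2. The case $k\ge\log^{10}n$.} The terms of the sum with $|y_l-y|\le\sqrt k$ add up to
\[
2\bigl(\log4\sqrt k+\gamma\bigr)+\beta(\theta)+O(k^{-1/3}),\qquad\beta(\theta):=\sum_{j\ge0}\Bigl(\frac1{j+\theta}+\frac1{j+1-\theta}-\frac2{j+\frac12}\Bigr),
\]
up to a relative error $O(k^{-1/3})$. The terms with $k(y_l)<\sqrt k$ add up to $O(k^{-1/4})$, and so does the corresponding integral. Each remaining term equals the integral of $f(X(y'))|\Gamma(y')|/f(t)$ over $|y'-y_l|\le1/2$, again with relative error $O(k^{-1/3})$. These integrals add up to
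\[
2\,\frac{\KK f(t)}{f(t)}+\log\frac{1-t^2}{kX'(y)^2}+o(1).
\]
Since $1/X'(y)=M\sigma'(t)$, it follows that
\[
L(t)=\frac{\sin\pi\theta}\pi\bigl(1+O(\log^{-2}n)\bigr)\bigl(\pi\ell_n+2\Psi(t)+\beta(\theta)+o(1)\bigr).
\]
For $\theta=1/2$ this gives b). It also gives a), because $\beta(\theta)\sin\pi\theta\le C(1-\sin\pi\theta)$ and $\ell_n\to\infty$.

\emph{Step 3. The case $k<\log^{10}n$.} If $\ve>0$ and $\theta=1/2$, then \eqref{Lmodel} gives $L(t)\ge c/f(t)\ge n^c$.

Let $\ve<0$. In \eqref{Lmodel} the terms with $k(y_l)\ge2k$ or $k(y_l)\le k/2$ form convergent power sums, and they contribute $O(1)$. Hence $L(t)=O(\log(2+k))=O(\log\log n)$. This covers $[x_0,x_n]$.

Finally, let $t\in[-1,x_0]$ and $t':=X(1+\ve)$. We have $h_0(t')\ge c$ and $x_0-t\le C(t'-x_0)$, so $h_0(t)\le C$ by log-concavity. Then \eqref{hl} shows that $L(t)\le CL(t')$. The interval $[x_n,1]$ is treated symmetrically.
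\end{proof}

\begin{theorem}[Failure of the exact conjecture]\label{th:false}
There are absolute constants $\alpha_0$ and $c_0>0$ with the following property. If $w(t)=e^{-|t|^\alpha}$ on $\RR$ with $\alpha\ge\alpha_0$, and $n\ge n_1(\alpha)$, then there is a node system $\xx$ with
\[
m_i(\xx)\ge\lambda_n(w)+c_0\qquad(i=0,1,\ldots,n+1).
\]
\end{theorem}

\begin{proof}
We use the elementary estimate
\begin{equation}\label{edge}
\int_{|t|<|s|<1}\Bigl(\Bigl(\frac{1-t^2}{1-s^2}\Bigr)^{\epsilon}-1\Bigr)\frac{ds}{|s-t|}\le C\epsilon\qquad(0<\epsilon\le1/4).
\end{equation}
It follows from $(1-t^2)/(1-s^2)\le(1-|t|)/(1-|s|)$ by a linear substitution.

\emph{An upper bound for $\lambda_n(w)$.} Let $\alpha\ge5$ and $-1/4\le\ve<0$. After a dilation, $w=e^{-MV}$, where $V=\mathrm{const}\cdot|t|^\alpha$ has as equilibrium measure the Ullman distribution on $[-1,1]$, see \cite[Section IV.5]{ST}. This measure has the form required in Lemma \ref{l:model}, and
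\[
H(t)=\alpha\sqrt{1-t^2}\int_{|t|}^1\frac{r^{\alpha-1}\,dr}{\sqrt{r^2-t^2}} .
\]
Splitting the integral at $r=(1+|t|)/2$, we see that $H\le C$ uniformly in $\alpha$, and that $H\to1$ locally uniformly in $(-1,1)$ as $\alpha\to\infty$.

Take $q=0$. By \eqref{edge} we have $\KK f/f\le C|\ve|$, and by Fatou's lemma $\KK f/f\to-\infty$ as $t\to\pm1$. Hence $\Psi\le2C|\ve|$ for $\alpha\ge\alpha(\ve)$. Since $M\ge n$, every weighted polynomial of degree at most $n$ attains its norm on $[-1,1]$, and so does $L$. Thus Lemma \ref{l:model} a) gives
\begin{equation}\label{freud}
\lim_{\alpha\to\infty}\ \limsup_{n\to\infty}\ \bigl(\lambda_n(w)-\ell_n\bigr)=0 ,
\end{equation}
where the lower estimate comes from Theorem \ref{th:lower}.

\emph{A system with large interval maxima.} Let $b>0$ and $\ve>0$ be small. Put $q:=-bt-b^2t^2/6$, and write $q=\sum_jq_jT_j$ in terms of the Chebyshev polynomials. Define $\sigma$ by
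\[
H:=1-bt+\frac1M\sum_jjq_jT_j .
\]
For $j\ge1$ the potential of $T_j(s)\,ds/(\pi\sqrt{1-s^2})$ is $-T_j/j$. So $e^{-MU-q}$ is a constant multiple of $e^{-bMt}$. As $e^q=1-bt+b^2t^2/3+O(b^3)$, we find
\[
\frac{\KK e^q}{e^q}+\log(1-bt)=\frac{bt+b^2(1-3t^2)/6}{1-bt}-bt-\frac{b^2t^2}2+O(b^3)=\frac{b^2}6+O(b^3).
\]
By \eqref{edge}, $\KK f/f\ge\KK e^q/e^q-C\ve$. So we can fix $b$ and $\ve$ such that $\Psi\ge b^2/8$ for all large $n$. By Lemma \ref{l:model} b), for the weight $e^{-bMt}$ each of the $n+2$ intervals contains a point of $[-1,1]$ at which $L\ge\ell_n+b^2/(4\pi)-o(1)$.

Now fix $\alpha$ and $n$, and move these nodes by the map $t\mapsto s+rt$, where $r:=bM/(\alpha s^{\alpha-1})$. As $s\to\infty$, we have $(s+rt)^\alpha-s^\alpha\to bMt$ uniformly on $[-1,1]$. So for large $s$ the moved system satisfies $\mul\ge\ell_n+b^2/(5\pi)$ with respect to the weight $e^{-|t|^\alpha}$, provided that $n$ is large. Comparing this with \eqref{freud} proves the theorem.
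\end{proof}

Relation \eqref{freud} also shows that the constant in Theorem \ref{th:lower} cannot be improved even within the family of Freud weights on $\RR$.

\end{document}
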